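\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Rat}{Rat}

\title{Counting points in semigroup orbits by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotics of Bell, Hindes and Zhong for heights in orbits of polarized semigroups, including their point count for generic semigroups on the projective line. The proof applies a maximum principle directly to the height counting function. It needs no Tauberian or renewal theorem and no preliminary count of maps by degree.
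\end{abstract}

\maketitle

\section{Introduction}

In a polarized dynamical system, the degrees of the maps dictate how fast heights grow along orbits. For a single map, an infinite orbit contains on the order of $\log X$ points of height at most $X$. For a semigroup generated by several unrelated maps, one expects a power of $X$ instead. Hindes \cite{H1} proved upper and lower bounds of this kind. Bell, Hindes and Zhong \cite{BHZ} then found the exact order of growth and, unless the degrees are all powers of one integer, an asymptotic formula. The purpose of this paper is to give a simpler proof of their results.

Let $V$ be a projective variety over a number field, let $\cL$ be an ample line bundle on $V$, and let $h_\cL$ be an associated Weil height. A set $S=\{\phi_1,\dots,\phi_r\}$ of endomorphisms of $V$ is \emph{polarized} by $\cL$, with \emph{degrees} $d_1,\dots,d_r$, if $\phi_i^*\cL\cong\cL^{\otimes d_i}$ for integers $d_i\ge2$. We always assume that $r\ge 2$, and we define $\rho>0$ by
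\[
d_1^{-\rho}+\dots+d_r^{-\rho}=1.
\]
Following \cite{BHZ}, we call the degrees \emph{acyclic} if some two of them are multiplicatively independent. We write $M_S$ for the semigroup of compositions of elements of $S$. When counting maps in $M_S$ by the height of their value at a point, the following points have to be excluded.

\begin{defn}
A point $P\in V(\Qbar)$ is \emph{preperiodic} for $M_S$ if $g(f(P))=f(P)$ for some $f,g\in M_S$.
\end{defn}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{BHZ}}]\label{thm:functions}
Let $S$ be polarized by $\cL$, suppose that $P\in V(\Qbar)$ is not preperiodic for $M_S$, and put
\[
N_P(X)=\#\{f\in M_S : h_\cL(f(P))\le X\}.
\]
\begin{enumerate}
\item[\textup{(1)}] We have $N_P(X)\ll X^\rho$.
\item[\textup{(2)}] If $M_S$ contains a free subsemigroup of finite rank at least two, then $X^{\rho'}\ll N_P(X)\ll X^\rho$ for some $0<\rho'\le\rho$.
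\item[\textup{(3)}] If $M_S$ is free on $S$, then $N_P(X)\asymp X^\rho$.
\item[\textup{(4)}] If $M_S$ is free on $S$ and the degrees are acyclic, then $N_P(X)\sim cX^\rho$ for some $c>0$.
\end{enumerate}
\end{thm}

\begin{rem}
The condition on the rank in (2) is implicit in \cite{BHZ}, and it is necessary. For $S=\{z^2,z^3\}$ and $P=2$, the map $z^2$ generates a free semigroup of rank one, but $N_P(X)\ll(\log X)^2$.
\end{rem}

The same argument counts the points of the orbit $\Orb_S(P)=\{f(P):f\in M_S\}$. The first assertion below is \cite[Theorem 1.5]{BHZ}. The second is a by-product of our proof.

\begin{thm}\label{thm:orbits}
Let $S$ be polarized by $\cL$. For every $P\in V(\Qbar)$, the ratio
\[
\#\{Q\in\Orb_S(P): h_\cL(Q)\le X\}\big/X^\rho
\]
stays bounded as $X\to\infty$. If the degrees are acyclic, then it converges.
\end{thm}

For generic maps of $\PP^1$ there is a matching lower bound. Here $\Rat_d$ is the variety of rational functions of degree $d$, and $h$ is the logarithmic Weil height.

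\begin{thm}[{\cite[Theorem 1.6]{BHZ}}]\label{thm:generic}
Let $d_1,\dots,d_r\ge4$. There is a nonempty proper Zariski open set $U\subset\Rat_{d_1}\times\dots\times\Rat_{d_r}$ with the following property. If $S\in U(\Qbar)$ and $P\in\PP^1(\Qbar)$ has infinite orbit, then
\[
\#\{Q\in\Orb_S(P):h(Q)\le X\}\asymp X^\rho .
\]
If the degrees are also acyclic, then this count is $\sim cX^\rho$ for some $c>0$.
\end{thm}

The proof of Theorem \ref{thm:functions}(4) in \cite{BHZ} has two stages. The first counts maps by degree, by locating the poles of a Dirichlet series and applying the Wiener--Ikehara theorem. The second passes from degrees to heights. It uses Tate's telescoping estimate, a decomposition of $M_S$ into cosets, and the convergence of the sums $\sum h_\cL(g(P))^{-\rho}$ over words $g$ of length $n\to\infty$. Hindes's recent extension to partially commutative semigroups \cite{H2} also goes from degrees to heights. To reach Theorem \ref{thm:generic}, the authors of \cite{BHZ} further use the freeness of generic semigroups, a cancellation property, and a decomposition of the orbit into disjoint suborbits.

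We use none of these steps. Up to a finite set, both $M_S$ and $\Orb_S(P)$ are covered by their images under the $\phi_i$. After a shift, either counting function therefore satisfies
\[
F(X)\le F(X/d_1)+\dots+F(X/d_r).
\]
For nonnegative nondecreasing $F$ and acyclic degrees, this one inequality forces $F(X)/X^\rho$ to converge (Proposition \ref{prop:limit}). The proof needs only the density of the multiples of an irrational number modulo one. Freeness in Theorem \ref{thm:functions}, and Faltings' theorem in Theorem \ref{thm:generic}, serve only to keep the ratio away from zero.

\begin{rem}
Several ingredients have precedents. Rastegar \cite{Ras}, developing ideas of Naghshineh and Mahdavifar, used one-step inequalities for the height counting functions of self-similar sets to obtain bounds with exponents $\rho\pm\epsilon$. The induction in Lemma \ref{lem:max}, and the device of adding a constant to make a recursion homogeneous, appear for the degree count in \cite[Proposition 2.2]{BHZ}. The shift \eqref{eq:shift} is a one-step form of Tate's estimate. As in \cite{H1,BHZ}, we apply Faltings' theorem to the curves $\phi_i(x)=\phi_j(y)$ studied by Pakovich \cite{Pak}.
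\end{rem}

\begin{rem}
Proposition \ref{prop:limit} belongs to renewal theory, and we claim no novelty for its statement. It is a continuous analogue of a theorem of Copson \cite{Cop} on sequences; see also Ess\'en \cite{Ess} on convolution inequalities. The idea that nearly maximal values propagate through an averaging recursion goes back to Erd\H{o}s, Feller and Pollard \cite{EFP}, and Shenoy \cite{She} uses maxima over windows in the discrete case. For exact recursions of the present shape, see \cite{EHOPR}, and also \cite{Pip}, where Pippenger treats the two-term case by elementary means.
\end{rem}

\subsection{Notation}
The symbols $\ll$, $\asymp$ and $\sim$ refer to $X\to\infty$, and constants may depend on $S$, $P$ and the height. We put $D=\max_i d_i$. We do not include the empty composition in $M_S$; counting it would change each count by at most one.

We let $K$ be a number field over which $V$, $\cL$, $S$ and $P$ are defined. We use two standard properties of heights \cite[\S\S2.3--2.4]{BG}. By Northcott's theorem, $V(K)$ has finitely many points of height at most $X$. By functoriality, there is a constant $C\ge0$ such that
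\begin{equation}\label{eq:height}
|h_\cL(\phi_i(Q))-d_i\,h_\cL(Q)|\le C\qquad\text{for all $i$ and all }Q\in V(\Qbar).
\end{equation}

\section{Counting in polarized systems}

\subsection{Functions satisfying a recursive inequality}
This subsection involves only the integers $d_1,\dots,d_r\ge2$.

\begin{defn}
A function $F:(0,\infty)\to\R$ is a \emph{subsolution} if $F(X)\le\sum_{i=1}^rF(X/d_i)$ for all $X>0$.
\end{defn}

By the choice of $\rho$, the functions $aX^\rho$ satisfy this condition with equality. Comparing with them gives a maximum principle.

\begin{lem}\label{lem:max}
Let $F$ be a subsolution, let $a\in\R$, and let $Y>0$. If $F(X)\le aX^\rho$ on $[Y,DY]$, then $F(X)\le aX^\rho$ for all $X\ge Y$.
\end{lem}

\begin{proof}
Suppose that the bound holds on $[Y,Z]$, where $Z\ge DY$. If $Z<X\le 2Z$, then every $X/d_i$ lies in $[Y,Z]$, so $F(X)\le\sum_i a(X/d_i)^\rho=aX^\rho$. Thus the bound holds on $[Y,2Z]$, and we conclude by induction.
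\end{proof}

Acyclicity enters only through the next lemma.

\begin{lem}\label{lem:dense}
Suppose that the degrees are acyclic, and let $0<\theta<1$. There is an $A\geq 1$ such that, for every $t\ge A$, the interval $[t,t/\theta]$ contains a product $d_1^{n_1}\cdots d_r^{n_r}$ with integers $n_i\ge0$.
\end{lem}

\begin{proof}
Say $\log d_1/\log d_2$ is irrational. The numbers $n\log d_1$ with $n\ge0$ are dense modulo $\log d_2$. Hence there is an $L$ such that the numbers $n\log d_1+l\log d_2$, with $0\le n\le L$ and $l\in\mathbb{Z}$, meet every closed interval of length $\log(1/\theta)$. So every interval $[t,t/\theta]$ contains some $d_1^nd_2^l$ with $0\le n\le L$. If $t\ge A:=d_1^L$, then necessarily $l\ge0$.
\end{proof}

We can now prove the statement that takes the place of the Tauberian theorem.

\begin{prop}\label{prop:limit}
Let $F$ be a nonnegative, nondecreasing subsolution. Then $u(X)=F(X)/X^\rho$ is bounded for $X\ge1$. If the degrees are acyclic, then $u(X)$ converges as $X\to\infty$.
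\end{prop}

\begin{proof}
Boundedness is Lemma \ref{lem:max} with $Y=1$ and $a=F(D)$.

Now suppose that the degrees are acyclic, and put $c=\limsup_{X\to\infty}u(X)$. Fix $0<\theta<1$, take $A$ from Lemma \ref{lem:dense}, and then fix $a>c$. The function
\[
G(X)=aX^\rho-F(X)
\]
is nonnegative for large $X$ and satisfies $G(X)\ge\sum_iG(X/d_i)$. Keeping just one term of this sum, we find an $X_0>0$ such that
\begin{equation}\label{eq:G}
G(d_iZ)\ge G(Z)\ge0\qquad\text{for all $i$ and all }Z\ge X_0 .
\end{equation}

Let $Y\ge X_0/\theta$ and $X\in[AY,DAY]$. By Lemma \ref{lem:dense} with $t=X/Y$, we can write $X=d_1^{n_1}\cdots d_r^{n_r}Z$ with $\theta Y\le Z\le Y$. Repeated use of \eqref{eq:G} gives $G(X)\ge G(Z)\ge0$. Since $F(Z)\le F(Y)$, it follows that
\[
\big(a\theta^\rho-u(Y)\big)Y^\rho\;\le\; G(Z)\;\le\; G(X)\;\le\;\big(a-u(X)\big)(DAY)^\rho .
\]
By Lemma \ref{lem:max}, the supremum of $u$ on $[AY,DAY]$ bounds all later values of $u$, so it is at least $c$. Therefore
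\[
u(Y)\ge a\theta^\rho-(a-c)(DA)^\rho\qquad\text{for all }Y\ge X_0/\theta .
\]
The right side is thus a lower bound for $\liminf u$. As $A$ does not depend on $a$, letting $a\to c$ gives $\liminf u\ge c\,\theta^\rho$. Finally, let $\theta\to1$.
\end{proof}

\subsection{From recursions to heights}
The next proposition treats maps and points together. The set $\Omega$ will be either $M_S$ or $\Orb_S(P)$.

\begin{prop}\label{prop:count}
Let $\Omega$ be a set with self-maps $\phi_1,\dots,\phi_r$ and a function $H:\Omega\to\R$. Assume that $|H(\phi_i(w))-d_iH(w)|\le C$ for all $i$ and $w$, and that $N(X)=\#\{w\in\Omega:H(w)\le X\}$ is finite for all $X$. Define
\[
\Phi:\{1,\dots,r\}\times\Omega\to\Omega,\qquad\Phi(i,w)=\phi_i(w).
\]
\begin{enumerate}
\item[\textup{(a)}] If the image of $\Phi$ has finite complement, then $N(X)\ll X^\rho$. If in addition the degrees are acyclic, then $N(X)/X^\rho$ converges.
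\item[\textup{(b)}] If $\Omega$ is infinite and $\Phi$ is injective outside a finite set, then $N(X)\gg X^\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $d_i\ge2$, we have
\begin{equation}\label{eq:shift}
\begin{aligned}
H(\phi_i(w))-C&\ge d_i\,(H(w)-C),\\
H(\phi_i(w))+C&\le d_i\,(H(w)+C).
\end{aligned}
\end{equation}

(a) Suppose that $\Phi$ misses $E$ elements. If $H(\phi_i(w))\le X+C$, then $H(w)\le X/d_i+C$ by the first line of \eqref{eq:shift}. Hence
\[
N(X+C)\le E+\sum_{i=1}^rN(X/d_i+C).
\]
Because $2E\le rE$, the function $F(X)=E+N(X+C)$ is a subsolution. It is nonnegative and nondecreasing, so Proposition \ref{prop:limit} applies. Its conclusions pass to $N(X)=F(X-C)-E$.

(b) Suppose that $\Phi$ becomes injective when $E$ pairs are removed. If $H(w)\le X/d_i-C$, then $H(\phi_i(w))\le X-C$ by the second line of \eqref{eq:shift}. Hence
\[
N(X-C)\ge -E+\sum_{i=1}^rN(X/d_i-C),
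\]
and this time $F(X)=E-N(X-C)$ is a subsolution. As $\Omega$ is infinite, there is a $Y>0$ such that $F(X)\le-1$ for $X\geq Y$. Then $F(X)\le-(DY)^{-\rho}X^\rho$ on $[Y,DY]$, and so for all $X\ge Y$ by Lemma \ref{lem:max}. Thus $N(X)\ge -F(X)\ge(DY)^{-\rho}X^\rho$ for $X\geq Y$.
\end{proof}

The first two theorems follow by checking the hypotheses.

\begin{proof}[Proof of Theorem \ref{thm:functions}]
We first show that $N_P(X)$ is finite, and we may assume that $X\ge C$. By \eqref{eq:height}, if $h_\cL(Q)>X$, then $h_\cL(\phi_i(Q))>X$. So if $f=\phi_{i_n}\circ\dots\circ\phi_{i_1}$ satisfies $h_\cL(f(P))\le X$, then the $n$ points $\phi_{i_k}\circ\dots\circ\phi_{i_1}(P)\in V(K)$, $1\le k\le n$, all have height at most $X$. They are distinct because $P$ is not preperiodic. Northcott's theorem therefore bounds $n$, which leaves finitely many $f$.

Now apply Proposition \ref{prop:count} to $\Omega=M_S$, with the maps $f\mapsto\phi_i\circ f$ and with $H(f)=h_\cL(f(P))$. The image of $\Phi$ contains $M_S\setminus S$. So part (a) gives (1), and also the convergence of $N_P(X)/X^\rho$ for acyclic degrees. If $M_S$ is free on $S$, then it is infinite and $\Phi$ is injective, so part (b) gives $N_P(X)\gg X^\rho$. This proves (3) and (4).

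For (2), let $S'$ be a basis of the free subsemigroup. Then $S'$ is polarized by $\cL$, and $P$ is not preperiodic for $M_{S'}\subseteq M_S$. Statement (3) for $S'$ gives $N_P(X)\gg X^{\rho'}$, where $\rho'>0$ is the exponent attached to $S'$. By (1), we have $\rho'\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Take $\Omega=\Orb_S(P)\subseteq V(K)$ and $H=h_\cL$. Then $N(X)$ is finite by Northcott's theorem, and $\Phi$ misses at most the points $\phi_1(P),\dots,\phi_r(P)$. So Proposition \ref{prop:count}(a) applies.
\end{proof}

\section{Orbit counts on the projective line}

\subsection{Generic sets of maps}
To prove Theorem \ref{thm:generic}, it remains to verify the hypothesis of Proposition \ref{prop:count}(b). We do so for the same class of maps as in \cite[Theorem 3.5]{BHZ}.

\begin{defn}
A \emph{critical value} of a rational function $\phi$ of degree $d$ is a point $w\in\PP^1$ with $\#\phi^{-1}(w)<d$. It is \emph{simple} if $\#\phi^{-1}(w)=d-1$. For $d_1,\dots,d_r\ge4$, let $U\subseteq\Rat_{d_1}\times\dots\times\Rat_{d_r}$ be the set of tuples in which each map has only simple critical values and no two of the maps share a critical value.
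\end{defn}

The geometric facts in the next two lemmas are known; see \cite{Pak} and \cite[\S4]{H1}. We include short proofs, so that the only deep input is Faltings' theorem \cite{Fal}: a smooth, projective, geometrically irreducible curve of genus at least two over a number field $K$ has finitely many $K$-points.

\begin{lem}\label{lem:collisions}
Let $(\phi_1,\dots,\phi_r)\in U$ be defined over $K$. Then $\phi_i(x)=\phi_j(y)$ has only finitely many solutions with $x,y\in\PP^1(K)$ and $(i,x)\ne(j,y)$.
\end{lem}

\begin{proof}
Let $\Delta\subset\PP^1\times\PP^1$ be the diagonal, and let $Z_{ij}=(\phi_i\times\phi_j)^*\Delta$, a divisor of bidegree $(d_i,d_j)$. The solutions in question are $K$-points of the effective divisors $\Gamma_{ij}=Z_{ij}$ for $i\ne j$ and $\Gamma_{ii}=Z_{ii}-\Delta$.

We check over $\mathbb{C}$ that these are smooth. Near a point $(x,y)$ of $Z_{ij}$, there are analytic coordinates $s$ at $x$ and $t$ at $y$ in which $Z_{ij}$ has equation $s^e=t^{e'}$. Here $e$ and $e'$ are the ramification indices of $\phi_i$ at $x$ and of $\phi_j$ at $y$. This is smooth unless $e,e'\ge2$. In that case the definition of $U$ forces $i=j$, $x=y$ and $e=e'=2$. With the same coordinate on both factors, the equation becomes $(s-t)(s+t)=0$, and removing $\Delta$ leaves the smooth branch $s+t=0$.

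A smooth divisor of bidegree $(a,b)$ on $\PP^1\times\PP^1$ with $a,b\ge1$ is irreducible of genus $(a-1)(b-1)$; see \cite[III.7.9 and V.1.5.2]{Har}. Each $\Gamma_{ij}$ has $a,b\ge3$, so Faltings' theorem applies.
\end{proof}

\begin{lem}\label{lem:open}
The set $U$ is Zariski open, proper and nonempty.
\end{lem}

\begin{proof}
For $\phi$ of degree $d$, the Riemann--Hurwitz formula reads $\sum_w(d-\#\phi^{-1}(w))=2d-2$. So a tuple lies in $U$ exactly when its members have $\sum_i(2d_i-2)$ distinct critical values in total. Write $\phi_i=[p_i:q_i]$ with binary forms $p_i,q_i$. Its critical values are the zeros $[\alpha:\beta]$ of $\operatorname{Disc}(\beta p_i-\alpha q_i)$, a form of degree $2d_i-2$ in $\alpha,\beta$. Thus $U$ is the locus where the product of these $r$ forms has nonzero discriminant, which is open. It is proper because it contains no tuple with $\phi_1=z^{d_1}$.

To find a point of $U$, let $n=d-1$ and consider the map of degree $d$ given by
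\[
\psi_d(z)=z\,\frac{z^n-1}{z^n+1},\qquad \psi_d'(z)=\frac{z^{2n}+2nz^n-1}{(z^n+1)^2}.
\]
The roots of $w^2+2nw-1$ satisfy $0<w_+<1$ and $w_-<-1$. For each sign, the solutions of $z^n=w_\pm$ give $n$ distinct critical values $z(w_\pm-1)/(w_\pm+1)$. These lie inside the unit circle for $w_+$ and outside it for $w_-$. Hence $\psi_d$ has $2d-2$ distinct critical values, all finite. For suitable integers $b_i$, the maps $\psi_{d_i}+b_i$ then have disjoint sets of critical values, and they form a tuple in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:open}, $U$ is a nonempty proper open set. Let $S\in U(\Qbar)$, suppose that $\Omega=\Orb_S(P)\subseteq\PP^1(K)$ is infinite, and take $H=h$. By Lemma \ref{lem:collisions}, the map $\Phi$ is injective outside a finite set. Proposition \ref{prop:count}(b) therefore shows that the ratio in Theorem \ref{thm:orbits} is bounded away from zero for large $X$. By that theorem, the ratio is also bounded above, and it converges when the degrees are acyclic.
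\end{proof}

\end{document}
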